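\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\BK}{\mathbb K}
\newcommand{\Id}{\mathbf 1}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\I}{\mathrm i}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\FG}{F_{\rm GUE}}

\title{General Double Aztec Diamonds\\ and the Tacnode Line Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

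\begin{abstract}
Random domino tilings of two overlapping Aztec diamonds become critical when the two arctic ellipses are tangent. Adler, Johansson and van Moerbeke proved that the correlation kernel then tends to the symmetric tacnode kernel. Their diamonds have equal orders, one is shifted along a side of the other, and vertical dominoes have a fixed weight $0<a<1$.

This paper allows different orders, other directions of overlap, and any weight $a>0$, which may depend on the size. The kernel is computed exactly. At critical overlap it converges to the two-parameter tacnode kernel as soon as one explicit scale $N$ diverges. Moreover the non-intersecting paths themselves converge, uniformly on compact sets, and for this the condition $N\to\infty$ is necessary. The limit, the \emph{tacnode line ensemble}, is a pair of independent parabolic Airy line ensembles conditioned to avoid each other. The asymptotic number of tilings and the shape of the frozen regions follow.
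\end{abstract}

\tableofcontents

\bigskip

The fluctuations at the edge of a large family of non-intersecting random paths are governed by the local shape of that edge. A smooth point gives the Airy process \cite{PS,J05} and a cusp gives the Pearcey process \cite{OR,HYZ}. In the smooth case one has much more than a correlation kernel. The limit is a family of continuous curves, the Airy line ensemble of Corwin and Hammond \cite{CH}. Uniform convergence to it is known, for instance, for Bernoulli walks \cite{DNV} and for lozenge tilings of polygons \cite{AH}.

A third local shape is the tacnode, where two groups of paths graze each other. Its kernel was found by Adler, Ferrari and van Moerbeke \cite{AFvM} for random walks, and by Delvaux, Kuijlaars and Zhang \cite{DKZ} and Johansson \cite{J13} for Brownian bridges. Ferrari and Vet\H o \cite{FV1} extended Johansson's limit to groups of unequal size. The kernel then has two parameters, which measure the asymmetry and the separation of the groups.

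Adler, Johansson and van Moerbeke \cite{AJvM} obtained the symmetric tacnode kernel from domino tilings. They take two Aztec diamonds of equal order and shift one along a side of the other. This position produces the Toeplitz determinant on which their analysis rests. Their theorem gives convergence of the kernel for a fixed weight $0<a<1$ and is stated for positive separation. The shape of the frozen regions is left there as a conjecture. Later work on this model \cite{ACJvM} and on related regions \cite{AJvM2} concerns a different, discrete tacnode limit. For the double diamond it appears when $a\to1$ and the overlap stays finite.

The present paper extends the limit theorem of \cite{AJvM} in three directions.
\begin{itemize}
\item \emph{Geometry.} The diamonds may have different orders and need not be shifted along a side. Every tacnode process of the two-parameter family arises, and tacnodes now occur for uniformly random tilings.
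\item \emph{Range of parameters.} The weight and the point of contact may degenerate with the size, provided an explicit scale $N$ tends to infinity. For the model of \cite{AJvM} of size $n$ this means $na(1-a)^2\to\infty$, which reaches up to the window $1-a=O(n^{-1/2})$ of \cite{ACJvM}.
\item \emph{Mode of convergence.} The paths converge uniformly on compact sets to a doubly infinite ensemble of continuous curves with the Brownian Gibbs property. We know of no earlier construction of this ensemble, nor of a convergence theorem for the paths at a tacnode between two groups.
\end{itemize}
The exact formulas below hold for overlaps of any size. The asymptotic results concern the critical overlap only.

The picture of two touching Airy processes is already in \cite{AFvM}. For a single diamond cut by a straight wall, Ferrari and Vet\H o \cite{FV2} showed that the top path tends to a conditioned Airy process. Here the wall is replaced by a second random ensemble. The probability of our conditioning event was computed by Baik and Liu \cite{BL}. The aim of covering all degenerate regimes by one condition is taken from Dauvergne, Nica and Vir\'ag \cite{DNV}, and our tightness proof adapts the monotonicity and stopping arguments of \cite{CH}.

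\section{General double Aztec diamonds and main results}

\noindent{\bf The region.} The Aztec diamond of order $m$ with centre $c\in\Z^2$ is the union of the unit lattice squares whose centres are at $\ell^1$-distance at most $m$ from $c$. Fix positive integers $n_A,n_B,I,J$ with
\begin{equation}\label{adm}
\min(I,J)>\max(n_A,n_B),\qquad\text{and put}\quad n:=n_A+n_B .
\end{equation}
Let $B$ be the diamond of order $n_B$ with centre $(0,n_B)$, and $A$ the diamond of order $n_A$ with centre $(I-J,\,I+J-1-n_A)$. With these centres the two diamonds are oppositely coloured. Condition (\ref{adm}) says that each side of $A$ lies on a higher line than the corresponding side of $B$. The double diamond of \cite{AJvM} is the case $n_A=n_B$, $I=n_B+1$.

Give a domino tiling the weight $a^{\#\text{vertical dominoes}}$, where $a>0$. Write $Z(D)$ for the total weight of the tilings of a region $D$. A single diamond of order $m$ has $Z=(1+a^2)^{m(m+1)/2}$ \cite{EKLP}. Let $\BP$ be the resulting probability on tilings of $A\cup B$.

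\medskip
\noindent{\bf Paths and dot-particles.} Place the \emph{vertex} $u=(i,j)\in\Z^2$ at the point $(i-j,\,i+j-\frac12)$, the midpoint of a vertical lattice edge. Let $\blacksquare_u$ be the square to its right and $\square_u$ the square to its left. This is a checkerboard colouring. Every domino is $\blacksquare_u\cup\square_{u'}$, where either $u'=u$ or $u'-u$ is one of the \emph{steps}
\begin{equation}\label{steps}
(1,0),\qquad(0,-1),\qquad(1,-1).
\end{equation}
The first two steps are the vertical dominoes. Dominoes with $u'=u$ are called \emph{empty}; they are the North dominoes of \cite{AJvM}.

Draw an arrow $u\to u'$ for each non-empty domino. By Proposition \ref{prop:paths} the arrows form $n_B$ lower paths and $n_A$ upper paths, the outlier paths of \cite{AJvM}. A \emph{column} is a set $\{i\}\times\Z$. A \emph{dot} is a vertex from which a path leaves its column, by a step $(1,0)$ or $(1,-1)$. These are the dot-particles of \cite{AJvM}, column $i$ being the line $Y_{2i}$ there.

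\medskip
\noindent{\bf Parameters.} Choose $\alpha,\beta,\delta>0$ with
\begin{equation}\label{abd}
\alpha+\beta+\delta=1,\qquad \alpha\beta=a^2\delta .
\end{equation}
For given $a$ there is exactly one choice for each $\alpha\in(0,1)$. Put
\begin{equation}\label{pqv}
p=1-\alpha,\qquad q=1-\beta,\qquad v=p(\alpha+\beta),
\end{equation}
and note that $pq=\alpha\beta+\delta$, $q=\alpha+\delta$ and $v=\beta+\alpha\delta\le1$. Define
\[
U(\omega)=\alpha+\frac p\omega,\qquad W(\omega)=\beta+q\omega,\qquad
[F]=\oint F(\omega)\frac{d\omega}{2\pi\I\omega},
\]
where the contour is a circle about $0$ with radius between $\beta/q$ and $p/\alpha$. All formulas are built from
\begin{equation}\label{f}
f_k(i,j)=[\,\omega^kU^iW^{-j}\,],\qquad \tilde f_k(i,j)=[\,\omega^{-k}U^{-i}W^{j}\,].
\end{equation}
For $u=(i,j)$ and $u'=(i',j')$, with indices $0\le k\le n_B$ and $0\le l\le n_A$, set
\[
H_{kl}=f_{k+l}(I,J),\qquad \tilde H_{lk}=\tilde f_{k+l}(I,J),\qquad
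\psi(u,u')=\Id_{i<i'}\;q\,f_1(i'-i,\,j'-j+1),
\]
\[
\mathbf a_u=\begin{pmatrix}(\tilde f_{k-1}(i,j-1))_k\\ (f_{l+1}(I-i,J-j+1))_l\end{pmatrix},\qquad
\mathbf b_u=\begin{pmatrix}(f_k(i,j))_k\\ (\tilde f_l(I-i,J-j))_l\end{pmatrix}.
\]

\medskip
\noindent{\bf Main results.} The first theorem is exact.

\begin{theorem}\label{th:exact}
Assume (\ref{adm}) and (\ref{abd}).

{\bf (i)} Under $\BP$ the dots form a determinantal process on $\{0\le i<I,\ 1\le j\le J\}$ with kernel
\begin{equation}\label{K}
\BK(u,u')=-\psi(u,u')+q\,\Bigl\langle \mathbf a_u,\begin{pmatrix}\Id&H\\ \tilde H&\Id\end{pmatrix}^{-1}\mathbf b_{u'}\Bigr\rangle .
\end{equation}

{\bf (ii)} $Z(A\cup B)=Z(A)Z(B)\det(\Id-H\tilde H)$.

{\bf (iii)} $\det(\Id-H\tilde H)$ is the probability that a random tiling of the single diamond of order $n+1$ with centre $(0,n+1)$ has no dot $(I,j)$ with $j>J$.
\end{theorem}

For the limit, define
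\begin{equation}\label{scales}
\e=(e_1,e_2)=\frac1{\alpha+\beta}\Bigl(\frac\beta p,\frac\alpha q\Bigr),\qquad
N=\Bigl(\frac{n\,\alpha\beta\delta}{\alpha+\beta}\Bigr)^{1/3},\qquad
\Lambda(i,j)=\Bigl(\frac{v\,i}{2N^2},\frac{pi+qj}{N}\Bigr).
\end{equation}
As $\alpha$ varies, $n_B\e$ describes the upper arc of the arctic ellipse of $B$ in the coordinates $(i,j)$, with tangent $pi+qj=n_B$. Likewise $(I,J)-n_A\e$ describes the lower arc for $A$. The ellipses therefore touch when $(I,J)=n\e$.

We consider a sequence of models in which \emph{all} the data, including $a,\alpha,\beta,\delta$, may vary, subject to (\ref{adm}), (\ref{abd}) and
\begin{equation}\label{H}
N\to\infty,\qquad \frac{n_B}n\to\mu\in(0,1),\qquad \Lambda\bigl((I,J)-n\e\bigr)\to(0,\sigma),\quad\sigma\in\R .
\end{equation}
Put $\nu=1-\mu$. The \emph{rescaled position} of a vertex $u$ is $(\tau,\xi)=\Lambda(u-n_B\e)$. We call $\tau$ its time and $\xi$ its height.

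For $\kappa>0$, $t>0$ and any $D$ with $\kappa D+\tau>0$, let
\[
\Ai^\tau_\kappa(x)=\frac1{2\pi\I}\int_{D+\I\R}e^{\kappa z^3/3+\tau z^2-xz}\,dz,\qquad
\phi_t(x)=\frac{e^{-x^2/4t}}{\sqrt{4\pi t}} .
\]
Let $T_\sigma$ be the operator on $L^2(\R_+)$ with kernel $\Ai(\sigma+x+y)$. For every real $\sigma$ one has $\|T_\sigma\|<1$, and $\det(\Id-T_\sigma^2)=\FG(\sigma)>0$ is the Tracy--Widom distribution function, which is continuous \cite{TW}. Define $\Phi_{\tau,\xi}\in L^2(\R_+)^2$ and the tacnode kernel by
\[
\Phi_{\tau,\xi}(y)=\bigl(\Ai^\tau_\mu(\xi+y),\ \Ai^\tau_\nu(\sigma-\xi+y)\bigr),
\]
\begin{equation}\label{Ktac}
\BK^{\rm tac}_{\mu,\sigma}(\tau,\xi;\tau',\xi')=-\Id_{\tau<\tau'}\phi_{\tau'-\tau}(\xi'-\xi)
+\Bigl\langle\Phi_{-\tau,\xi},\begin{pmatrix}\Id&T_\sigma\\T_\sigma&\Id\end{pmatrix}^{-1}\Phi_{\tau',\xi'}\Bigr\rangle .
\end{equation}
This kernel is known. Expanding the inverse in powers of $T_\sigma$ gives the four series in the proof of \cite[Proposition 1.2]{FV1}. The parameters there are $\lambda=(\mu/\nu)^2$ and $\tilde\sigma=\sigma$, and the variables are $\mu^{-2/3}\tau$ and $\mu^{-1/3}(\xi-\nu\sigma)$. For $\mu=\frac12$ the same substitution gives the transpose of the kernel of \cite[Theorem 1.2]{AJvM}.

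\begin{theorem}\label{th:kernel}
Assume (\ref{H}). Let the rescaled positions of $u,u'$ tend to $(\tau,\xi)$ and $(\tau',\xi')$, with $u,u'$ in the same column if $\tau=\tau'$. Then
\[
\frac Nq\,\BK(u,u')\to\BK^{\rm tac}_{\mu,\sigma}(\tau,\xi;\tau',\xi'),
\qquad\text{and}\qquad
\frac{Z(A\cup B)}{Z(A)Z(B)}\to\FG(\sigma).
\]
The rescaled dots in finitely many columns, with distinct limiting times, converge in law to the determinantal process with kernel $\BK^{\rm tac}_{\mu,\sigma}$.
\end{theorem}

We now turn to the paths. For $k\ge1$, let $L_k(\tau)$ interpolate linearly the rescaled dots of the $k$th highest lower path, and let $L_{1-k}(\tau)$ do the same for the $k$th lowest upper path. Extend these functions by constants to all of $\R$.

All Brownian motions below have variance $2$ per unit time. An ordered family of curves has the \emph{Brownian Gibbs property} if the following holds for every finite set of consecutive curves and every bounded interval. Given everything else, these curves on this interval are independent Brownian bridges conditioned to keep the whole family ordered.

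We use the following result of \cite{PS,CH}. There is a family $\cA_1>\cA_2>\cdots$ of random continuous functions on $\R$, the \emph{parabolic Airy line ensemble}, which has the Brownian Gibbs property and is such that $\cA_k(\tau)+\tau^2$ is stationary and determinantal with the extended Airy kernel. After scaling and conjugation, this says that the curves $\mu^{1/3}\cA_k(\mu^{-2/3}\tau)$ have the kernel
\begin{equation}\label{KAi}
-\Id_{\tau<\tau'}\phi_{\tau'-\tau}(\xi'-\xi)+\int_0^\infty\Ai^{-\tau}_\mu(\xi+y)\,\Ai^{\tau'}_\mu(\xi'+y)\,dy .
\end{equation}
Time reversal transposes (\ref{KAi}), so it preserves the law of $\cA$. With an independent copy $\cA'$, put
\begin{equation}\label{cL}
\cL_k(\tau)=\mu^{1/3}\cA_k(\mu^{-2/3}\tau),\qquad
\cL_{1-k}(\tau)=\sigma-\nu^{1/3}\cA'_k(\nu^{-2/3}\tau),\qquad k\ge1 .
\end{equation}
The event $\{\cL_0>\cL_1\text{ on }\R\}$ has probability $\FG(\sigma)$; see \cite{BL} or Section \ref{sec:tac}. The \emph{tacnode line ensemble} $(\cT_k)_{k\in\Z}$ is defined as $(\cL_k)_{k\in\Z}$ conditioned on this event.

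\begin{theorem}\label{th:paths}
{\bf (i)} Assume (\ref{H}). Under $\BP$, the paths $(L_k)_{k\in\Z}$ converge in law to $(\cT_k)_{k\in\Z}$, uniformly on compact subsets of $\Z\times\R$.

{\bf (ii)} Every pair $(\mu,\sigma)\in(0,1)\times\R$ occurs in (\ref{H}). The ensemble $\cT$ is determinantal with kernel $\BK^{\rm tac}_{\mu,\sigma}$ and has the Brownian Gibbs property. The least distance between its two halves satisfies
\[
\BP\Bigl(\inf_{\tau\in\R}\bigl(\cT_0(\tau)-\cT_1(\tau)\bigr)>g\Bigr)=\frac{\FG(\sigma-g)}{\FG(\sigma)},\qquad g\ge0 .
\]

{\bf (iii)} If $N$ does not tend to infinity, the convergence in (i) fails.
\end{theorem}

\noindent{\bf Two examples.} Take first the model of \cite{AJvM}: $n_A=n_B$, $I=n_B+1$, $J=n_B+M$ and $0<a<1$. Choose $\alpha=a$, so that $\delta=\frac{1-a}{1+a}$, $\beta=a\delta$ and $N^3=n_B\,a(1-a)^2/(1+a)$. Then (\ref{H}) reads\footnote{The scaling constants printed in the arXiv version of \cite{AJvM} differ from ours by powers of $1+a^2$. In the notation used there, direct differentiation gives $\frac12F'''(v_0)=a(1+a)^5/\bigl((1-a)(1+a^2)^3\bigr)$, whereas the printed value of $A^3$ lacks the exponent $3$.}
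\[
n_B\,a(1-a)^2\to\infty,\qquad
M=\frac{2n_B}{a+a^{-1}}+(\sigma+o(1))\,\frac{\bigl(n_B\,a(1-a^2)^2\bigr)^{1/3}}{1+a^2}.
\]

Next take $a=1$ and two diamonds of order $m$, one vertically above the other, whose centres are at an odd distance $\sqrt2\,m+(\sigma+o(1))\,m^{1/3}/\sqrt2$. Then (\ref{H}) holds with $\alpha=\beta=\sqrt2-1$. The region has $(\FG(\sigma)+o(1))\,2^{m(m+1)}$ tilings, and a uniformly chosen one exhibits the tacnode line ensemble.

\medskip
\noindent{\bf The frozen regions.} The arctic ellipse theorem \cite{JPS,CEP,J02} says the following for fixed $a$ and $\eps>0$. With probability tending to one, the four corners of a diamond of order $m$ carry brick-wall patterns whose boundary lies within $\eps m$ of the inscribed ellipse $(1+a^2)x^2+(1+a^{-2})y^2=m^2$. The next statement makes precise, and proves, the picture conjectured in \cite[Section 1]{AJvM}.

\begin{corollary}\label{cor}
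Assume (\ref{H}) with $\alpha,\beta,\delta$ fixed, and let $\eps>0$. With probability tending to one, each group of paths obeys the arctic ellipse theorem of its own diamond, and the tiling outside the $\eps n$-neighbourhood of the two filled ellipses is as follows. The left, bottom and right corners of $B$ and the left, top and right corners of $A$ carry the same brick walls as in the single diamonds. All the rest, including the two wedges that meet at the tacnode, is covered by empty (North) dominoes.
\end{corollary}

\section{From domino tilings to two groups of lattice paths}

A lattice path is a path in $\Z^2$ with steps (\ref{steps}). Consider the following sources and sinks:
\begin{equation}\label{ends}
(0,m)\to(m,0)\quad(0\le m\le n_B),\qquad (I-m,J)\to(I,J-m)\quad(0\le m\le n_A).
\end{equation}
The two paths with $m=0$ consist of a single vertex. Let $\BP^0$ be the law of two \emph{independent} random tilings of $A$ and of $B$, and let $\cN$ be the event that their paths have no vertex in common.

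\begin{proposition}\label{prop:paths}
The tilings of $A\cup B$ are in bijection with the families of vertex-disjoint lattice paths from the sources to the sinks, and every such family pairs them as in (\ref{ends}). The same holds for $B$ alone and for $A$ alone. Consequently, as laws of paths,
\begin{equation}\label{cond}
\BP=\BP^0(\,\cdot\mid\cN),\qquad Z(A\cup B)=Z(A)Z(B)\,\BP^0(\cN)>0 .
\end{equation}
\end{proposition}

\begin{proof}
The centre $(x,y)$ of $\blacksquare_{(i,j)}$ has $x+y=2i$ and $y-x=2j-1$. That of $\square_{(i,j)}$ has $x+y=2i-1$ and $y-x=2j$. Hence the squares of the two diamonds are
\[
\begin{array}{c|c|c}
 &\blacksquare_{(i,j)}&\square_{(i,j)}\\ \hline
B& 0\le i\le n_B,\ \ 1\le j\le n_B& 1\le i\le n_B,\ \ 0\le j\le n_B\\
A& 1\le I-i\le n_A,\ \ 0\le J-j\le n_A& 0\le I-i\le n_A,\ \ 1\le J-j\le n_A
\end{array}
\]
By (\ref{adm}), the vertices with only their black square in $A\cup B$ are the sources with $m\ge1$, and those with only their white square are the sinks with $m\ge1$. The vertices $(0,0)$ and $(I,J)$ have neither. Call a vertex inner if it has both. In a tiling, an inner vertex has either no arrow, or one incoming and one outgoing arrow. So tilings correspond to disjoint families of paths from the sources to the sinks through inner vertices.

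Now take any disjoint family of lattice paths from the sources to the sinks. It stays in the rectangle $[0,I]\times[0,J]$, and the graph with steps (\ref{steps}) is planar. The sources lie on one boundary arc from $(0,0)$ to $(I,J)$ and the sinks on the other, which forces the pairing (\ref{ends}). The path from $(0,m)$ to $(m,0)$ stays in $[0,m]^2$ and avoids the other sources and sinks. Its intermediate vertices thus lie in $[1,n_B]^2$ and are inner for $B$. The upper paths are treated in the same way. This proves the bijection, for $A\cup B$ and for each diamond alone.

The weight of a tiling is $a$ to the number of steps $(1,0)$ and $(0,-1)$, so it factors over the two groups. Finally, the paths made of steps $(1,-1)$ only are disjoint, because $I+J>n$. This gives (\ref{cond}).
\end{proof}

A path with displacement $(m,-l)$ and $d$ steps $(1,-1)$ has weight $a^{m+l}a^{-2d}$. If the steps (\ref{steps}) are instead given the weights $\alpha,\beta,\delta$, it has weight $\alpha^m\beta^la^{-2d}$ by (\ref{abd}). This change affects neither $\BP$ nor $\BP^0$, and we make it from now on. Let $G(u,u')$ be the total weight of the lattice paths from $u$ to $u'$, and put $E_{(i,j)}=U^{-i}W^j$.

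\begin{lemma}\label{lem:G}
Let $u=(i,j)$ and $u'=(i',j')$. If $i'\ge i$ or $j'\le j$, then $G(u,u')=[E_u/E_{u'}]$. The total weight of the paths from $u$ to $u'$ whose first step leaves the column of $u$ is $\psi(u,u')$. If $i'>i$ or $j'<j$, it equals $q\,[\,\omega W^{-1}E_u/E_{u'}]$.
\end{lemma}

\begin{proof}
Put $g(m,l)=[U^mW^l]$. If $m\ge0>l$, then $U^mW^l$ is analytic outside the contour and vanishes at infinity. If $l\ge0>m$, it is analytic inside and vanishes at $0$. In both cases $g=0$. For $m,l\ge0$ we have $g(m,0)=\alpha^m$ and $g(0,l)=\beta^l$. The identity $UW=\alpha W+\beta U+\delta$ gives
\[
g(m,l)=\alpha g(m-1,l)+\beta g(m,l-1)+\delta g(m-1,l-1),
\]
which is the recursion for the weight of the paths with displacement $(m,-l)$. This proves the first claim.

The weight in the second claim is $\alpha G(u+(1,0),u')+\delta G(u+(1,-1),u')$. It vanishes for $i'\le i$. The integral formula follows from the first claim and $\alpha/U+\delta/(UW)=q\omega/W$, and for $i'>i$ it is the definition of $\psi$.
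\end{proof}

\section{Expressing the kernel in terms of two Hankel matrices}

This section proves Theorem \ref{th:exact}. Step 1 is the Eynard--Mehta argument \cite{EM}, written so that the sources need not lie in one column. Step 2 replaces the orthogonal polynomials of \cite{AJvM}.

\medskip\noindent{\it Step 1: A determinantal formula.} All dots lie in $V=\{0\le i<I,\ 1\le j\le J\}$. With $s$ running over the sources, $t$ over the sinks and $u$ over $V$, form the matrices
\[
\cG=(G(s,t)),\qquad \mathcal S=(G(s,u)),\qquad \mathcal R=(\psi(u,t)).
\]
By Proposition \ref{prop:paths} and the Lindstr\"om--Gessel--Viennot lemma, $\det\cG>0$ is the total weight of the disjoint families.

Given a function $g$ on $V$, multiply the weights of the steps $(1,0)$ and $(1,-1)$ out of each $u\in V$ by $1+g(u)$. Expanding the product of these factors along a path shows that $\cG$ becomes $\cG+\mathcal Sg(\Id-\psi g)^{-1}\mathcal R$. The matrix $\psi g$ is nilpotent, so $\det(\Id-\psi g)=1$. Therefore
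\[
\BE\prod_{u\text{ dot}}(1+g(u))=\det\bigl(\Id+\cG^{-1}\mathcal Sg(\Id-\psi g)^{-1}\mathcal R\bigr)
=\det\bigl(\Id+(-\psi+\mathcal R\cG^{-1}\mathcal S)g\bigr).
\]
Thus the dots are determinantal with kernel $-\psi+\mathcal R\cG^{-1}\mathcal S$. Moreover
$\BP^0(\cN)=\det\cG/(\det\cG_{BB}\det\cG_{AA})$, where $\cG_{BB}$ and $\cG_{AA}$ are the diagonal blocks of $\cG$.

\medskip\noindent{\it Step 2: Change of basis.} Every source has $i=0$ or $j=J$, and every sink has $j=0$ or $i=I$. So Lemma \ref{lem:G} applies to all the entries:
\[
\cG_{st}=[E_s/E_t],\qquad \mathcal S_{su}=[E_s/E_u],\qquad \mathcal R_{ut}=q\,[\,\omega W^{-1}E_u/E_t].
\]
These are linear in the functions $E_s$ and $1/E_t$. The kernel and the ratio of determinants do not change if each of the four families of these functions is replaced by another basis of its span. With $E=E_{(I,J)}$ we choose
\[
\begin{array}{c|c|c}
&\text{sources}&\text{sinks}\\ \hline
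B& \{W^m\}\to\{\omega^k\}&\{U^m\}\to\{\omega^{-k}\}\\
A& \{EU^m\}\to\{E\omega^{-l}\}&\{E^{-1}W^m\}\to\{E^{-1}\omega^{l}\}
\end{array}
\]
where $0\le k\le n_B$ and $0\le l\le n_A$. Both diagonal blocks of $\cG$ become the identity. The other blocks become $[\omega^{k+l}E^{-1}]=H_{kl}$ and $[E\omega^{-k-l}]=\tilde H_{lk}$. The column $u$ of $\mathcal S$ becomes $\mathbf b_u$, and the row $u$ of $\mathcal R$ becomes $q\,\mathbf a_u$. This proves (i) and (ii).

The same computation for $B$ alone gives a form of Johansson's kernel \cite{J05}:
\begin{equation}\label{KB}
\BK_B(u,u')=-\psi(u,u')+q\sum_{k=0}^{n_B}\tilde f_{k-1}(i,j-1)f_k(i',j'),\qquad i,i'\ge0,\quad j,j'\ge1 .
\end{equation}

\medskip\noindent{\it Step 3: A summation formula.} Let $i,j\ge0$. The contour for $f_k(i,j)$ may then be taken arbitrarily large, and that for $\tilde f_k(i,j)$ arbitrarily small. In particular $f_k(i,j)=0$ for $k<j$. We claim that
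\begin{equation}\label{sum}
q\sum_{j'>j}f_k(i,j')\tilde f_{k'-1}(i,j'-1)=\sum_{l\ge1}f_{k-l}(i,j)\tilde f_{k'-l}(i,j).
\end{equation}
Indeed, take the variable $\omega$ of $f$ large and the variable $\zeta$ of $\tilde f$ small, and sum the two geometric series. Since $W(\omega)-W(\zeta)=q(\omega-\zeta)$, both sides are the double integral of
\[
\frac{\omega^k}{\zeta^{k'}}\,\frac{E_{(i,j)}(\zeta)}{E_{(i,j)}(\omega)}\,\frac{\zeta}{\omega-\zeta}.
\]

Now use (\ref{KB}) for the order $n+1$, the identity $\det(\Id-XY)=\det(\Id-YX)$, and (\ref{sum}). The probability in (iii) becomes $\det(\Id-Q)$, where
\[
Q_{kk'}=\sum_{l\ge1}f_{k-l}(I,J)\tilde f_{k'-l}(I,J),\qquad 0\le k,k'\le n+1 .
\]
The rows $k\le n_A$ vanish because $J>n_A$. Shifting the remaining indices by $n_A+1$ leaves the matrix $\sum_{l\le n_A}f_{k+l}(I,J)\tilde f_{k'+l}(I,J)$ with $0\le k,k'\le n_B$. Its terms with $l<0$ vanish because $J>n_B$, so it equals $H\tilde H$. This ends the proof of Theorem \ref{th:exact}.\qed

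\section{Scaling limits of the functions in the kernel}

\subsection{Limit of $f_k$ and $\tilde f_k$}

The following lemma needs no assumption on $\alpha,\beta,\delta$ other than $N\to\infty$.

\begin{lemma}\label{lem:f}
Let $N\to\infty$, and let $m$ be integers with $m/n\to\kappa\in(0,1]$. For $u\in\Z^2$ and an integer $k\le m+1$, write $\Lambda(u-m\e)=(\tau,\xi)$ and $y=(m-k)/N$. Then
\[
Nf_k(u)=\Ai^{\tau}_\kappa(\xi+y)+o(1)e^{-y},\qquad
N\tilde f_k(u)=\Ai^{-\tau}_\kappa(\xi+y)+o(1)e^{-y},
\]
uniformly in $k\le m+1$ and in $(\tau,\xi)$ in a bounded set.
\end{lemma}

\begin{proof}
Write $u=(i,j)$, $\kappa_N=m/n$ and $i=me_1+\Delta$, so that $v\Delta=2N^2\tau$. Since $pe_1+qe_2=1$, we have $pi+qj=m+N\xi$. From (\ref{scales}),
\begin{gather}
ip\alpha=\frac{\kappa_NN^3}{\delta}+\frac{2\alpha N^2\tau}{\alpha+\beta},\qquad
jq\beta=\frac{\kappa_NN^3}{\delta}-\frac{2\beta N^2\tau}{\alpha+\beta}+\beta N\xi,\label{id1}\\
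i\alpha\delta=\frac{\kappa_NN^3}p+\alpha\delta\Delta,\qquad
(m-i)\beta=\frac{\kappa_NN^3}p-\beta\Delta .\label{id2}
\end{gather}
As $\alpha\delta+\beta=v$, the terms containing $\Delta$ are $O(N^2)$. Hence
\begin{equation}\label{range}
i\to\infty,\qquad m-i\to\infty .
\end{equation}
With $\omega=1+z/N$,
\begin{equation}\label{Nf}
Nf_k(u)=\frac1{2\pi\I}\oint\Psi(\omega)\,\omega^{-Ny-1}dz,\qquad
\Psi(\omega)=\omega^{m-i}(p+\alpha\omega)^i(\beta+q\omega)^{-j}.
\end{equation}

{\it Step 1: Expansion at $\omega=1$.} We have
\[
\log\Psi=\sum_{r\ge1}\frac{(-1)^{r-1}}r\,c_r\Bigl(\frac zN\Bigr)^r,\qquad c_r=m-i+i\alpha^r-jq^r .
\]
Here $c_1=-N\xi$. For $r\ge2$ put $s_r(x)=1+x+\dots+x^{r-2}$; then
\[
c_r=c_1+jq\beta\,s_r(q)-ip\alpha\,s_r(\alpha).
\]
Since $q-\alpha=\delta$, we have $0\le s_r(q)-s_r(\alpha)\le r^2\delta$, which cancels the factor $1/\delta$ in (\ref{id1}). Thus $c_2=-2N^2\tau+O(N)$, $c_3=\kappa_NN^3+O(N^2)$ and $|c_r|\le Cr^2N^3$, with constants independent of $\alpha,\beta,\delta$. For bounded $z$ it follows that
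\begin{equation}\label{local}
\log\Psi=\kappa_Nz^3/3+\tau z^2-\xi z+O(1/N).
\end{equation}

{\it Step 2: The contour.} Fix $D\ge4$ such that $\kappa_ND\ge2|\tau|+4$ for all large $N$ and all the $\tau$ considered. Put $\eta=D/N$ and $\omega_0=1+\eta$. Since $i\ge0$, the only possible finite poles in (\ref{Nf}) are $0$ and $-\beta/q$. We may therefore integrate over the circle through $\omega_0$ with centre $-\beta/q$. On this circle, with $\varrho=1+q\eta$ and $d=|\omega-\omega_0|$,
\[
|\beta+q\omega|=\varrho,\qquad
|\omega|^2=(1+\eta)^2+\frac{\beta d^2}\varrho,\qquad
|p+\alpha\omega|^2=(1+\alpha\eta)^2-\frac{\alpha\delta d^2}\varrho .
\]
Use $0\le i\le m$ and $\log(1+x)\le x$, then (\ref{id2}), then the mean value theorem:
\begin{align*}
\log\Bigl|\frac{\Psi(\omega)}{\Psi(\omega_0)}\Bigr|
&\le\frac{d^2}{2\varrho}\Bigl(\frac{(m-i)\beta}{(1+\eta)^2}-\frac{i\alpha\delta}{(1+\alpha\eta)^2}\Bigr)\\
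&\le\frac{d^2}{2\varrho}\Bigl(\frac{\kappa_NN^3}p\Bigl(\frac1{(1+\eta)^2}-\frac1{(1+\alpha\eta)^2}\Bigr)+2N^2|\tau|\Bigr)\\
&\le\frac{N^2d^2}{2\varrho}\Bigl(-\frac{2\kappa_ND}{(1+\eta)^3}+2|\tau|\Bigr).
\end{align*}
Once $(1+\eta)^3\le2$, the last expression is at most $-N^2d^2=-|z-D|^2$.

By (\ref{local}), $\Psi(\omega_0)$ is bounded. Also $|\omega|\ge\omega_0$ and $Ny+1\ge0$, so $|\omega|^{-Ny-1}\le e^{-2y}$ for large $N$. The integrand in (\ref{Nf}) is therefore bounded by $Ce^{-2y-|z-D|^2}$.

In the $z$-plane the contour is a circle of radius at least $N$, which tends to the line $D+\I\R$. By (\ref{local}) and dominated convergence, $Nf_k(u)-\Ai^\tau_\kappa(\xi+y)\to0$ uniformly for bounded $y$. Both terms are $O(e^{-2y})$, and the first formula follows.

{\it Step 3: Symmetry.} The substitution $\omega\mapsto1/\omega$ turns $\tilde f_k(i,j)$ into $f_k(j,i)$ with $\alpha$ and $\beta$ exchanged. This exchange preserves $N$ and $\xi$, and it replaces $\tau$ by $-\tau+(\alpha+\beta)\xi/2N$. The second formula follows from the first. Note that (\ref{range}) then holds for $j$ as well.
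\end{proof}

\subsection{Limit of $\psi$ and of the bridges}

If $\psi(u,u')>0$, the \emph{bridge} from $u$ to $u'$ is a path from $u$ to $u'$ whose first step leaves its column, chosen with probability proportional to its weight. We count $u'$ as its last dot and rescale it like the $L_k$.

\begin{lemma}\label{lem:walk}
Let $N\to\infty$, and let the rescaled positions of $u,u'$ tend to $(s,x)$ and $(t,y)$. Here $x,y\in\R$, $-\infty\le s<t\le\infty$, and at least one of $s,t$ is finite. Then $\psi(u,u')>0$ for large $N$.

{\bf (i)} If $s$ and $t$ are finite, then $\frac Nq\psi(u,u')\to\phi_{t-s}(y-x)$, and the rescaled bridge converges in law, uniformly, to the Brownian bridge from $(s,x)$ to $(t,y)$.

{\bf (ii)} Otherwise the rescaled bridge converges in law, uniformly on compact sets, to a Brownian motion issued from the finite endpoint.
\end{lemma}

\begin{proof}
Let $Y$ be the sum of two independent variables. The first equals $0$ or $1$ with probabilities $\alpha/q$ and $\delta/q$, and the second equals $l\ge0$ with probability $q\beta^l$. Then $\psi(u,u+(1,-l))=\BP(Y=l)$. Hence, for independent copies $Y_r$,
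\[
\psi(u,u+(m,-l))=\BP(Y_1+\dots+Y_m=l).
\]
So the heights of the dots of a bridge form a random walk conditioned on its endpoint. Its increments are $X/N$, where $X=p-qY$, and its time step is $v/2N^2$.

We have $\BE X=0$ and $\BE X^2=\alpha\delta+\beta=v$. The fourth cumulant of $X$ is at most $\alpha\delta+\beta(1+4\beta+\beta^2)\le6v$, so $\BE X^4\le9v$. The Lyapunov ratio of $m$ steps is thus at most $9/(mv)$. Consequently the central limit theorem holds whenever $mv\to\infty$, and the free rescaled walk tends to Brownian motion by the invariance principle for triangular arrays.

For $|\theta|\le\pi$ put $b=|1-e^{\I\theta}|^2/q^2\ge4\theta^2/(\pi q)^2$. Then
\[
|\BE e^{\I\theta Y}|^2=\frac{1-\alpha\delta b}{1+\beta b}\le\frac1{1+vb}.
\]
For $m\ge2$ and $\theta=q\lambda/\sqrt{mv}$ this gives the integrable bound $|\BE e^{\I\theta Y}|^m\le(1+2\lambda^2/\pi^2)^{-1}$. Fourier inversion and dominated convergence yield
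\begin{equation}\label{llt}
\sup_{l\in\Z}\Bigl|\frac{\sqrt{mv}}q\,\BP(Y_1+\dots+Y_m=l)-\frac1{\sqrt{2\pi}}e^{-(pm-ql)^2/2mv}\Bigr|\to0
\qquad\text{as }mv\to\infty .
\end{equation}
This proves the claims about $\psi$.

Suppose $s$ is finite, and fix $t'\in(s,t)$. Up to time $t'$, the density of the bridge with respect to the free walk is a ratio of two point probabilities. By (\ref{llt}) this ratio is bounded and converges locally uniformly, to the Brownian ratio if $t<\infty$ and to $1$ if $t=\infty$. This gives the convergence up to time $t'$. Reading the increments backwards gives the same statement from a finite right endpoint. In case (i), two overlapping intervals of this kind give tightness on all of $[s,t]$.
\end{proof}

\section{Scaling limit of the kernel $\BK$}

\noindent{\it Proof of Theorem \ref{th:kernel}.} Embed the index $0\le k\le n_B$ isometrically into $L^2(\R_+)$, by sending the $k$th basis vector to $\sqrt N$ times the indicator of $[\frac{n_B-k}N,\frac{n_B-k+1}N)$. Do the same for $0\le l\le n_A$.

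Lemma \ref{lem:f}, applied with $m=n$ at the vertex $(I,J)$, shows that $H$ and $\tilde H$ tend to $T_\sigma$ in Hilbert--Schmidt norm. So $H\tilde H\to T_\sigma^2$ in trace norm, and $\det(\Id-H\tilde H)\to\FG(\sigma)$. Since $\|T_\sigma\|<1$, the inverse in (\ref{K}), extended by the identity on the orthogonal complement, tends in norm to the inverse in (\ref{Ktac}).

Next, by (\ref{H}),
\begin{equation}\label{turn}
\Lambda\bigl((I,J)-u-n_A\e\bigr)=(0,\sigma)-\Lambda(u-n_B\e)+o(1),
\end{equation}
where the error does not depend on $u$. A unit shift of $j$ or $k$ changes $\xi$ or $y$ by at most $1/N$. Lemma \ref{lem:f} with $m=n_B$ and with $m=n_A$ therefore gives
\[
\sqrt N\,\mathbf a_u\to\Phi_{-\tau,\xi},\qquad \sqrt N\,\mathbf b_{u'}\to\Phi_{\tau',\xi'}\qquad\text{in }L^2(\R_+)^2 .
\]
Together with Lemma \ref{lem:walk}(i), this proves the convergence of $\frac Nq\BK$.

The convergence holds along every convergent sequence of heights, so it is locally uniform in $\xi,\xi'$. The heights in a column have spacing $q/N\to0$. Thus for continuous compactly supported $g$, each term of the Fredholm series of $\BE\prod(1+g)$ converges as a Riemann sum, and Hadamard's inequality dominates the series. The point processes therefore converge.\qed

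\medskip
We also need the analogue for one diamond. A \emph{lattice time} is the rescaled time of a column.

\begin{lemma}\label{lem:fdd}
Assume (\ref{H}). Let lattice times $t_1,\dots,t_d$ tend to distinct $\tau_1,\dots,\tau_d$. Under $\BP^0$, the variables $L_k(t_r)$, $k\ge1$, $1\le r\le d$, converge jointly in law to $\cL_k(\tau_r)$.
\end{lemma}

\begin{proof}
As above, $\frac Nq\BK_B$ tends to (\ref{KAi}), so the lower dots in these columns converge in law, for the vague topology, to the points $\cL_k(\tau_r)$. It remains to exclude dots escaping to $+\infty$. Let the rescaled position of $u$ tend to $(\tau,\xi)$. By (\ref{KB}), (\ref{sum}) and Lemma \ref{lem:f}, the expected number of lower dots above $u$ in its column is
\[
\sum_{0\le k<n_B}(n_B-k)f_k(u)\tilde f_k(u)\to\int_0^\infty y\,\Ai_\mu^{\tau}(\xi+y)\Ai_\mu^{-\tau}(\xi+y)\,dy .
\]
The right side tends to $0$ as $\xi\to\infty$. Hence the $k$th highest dots converge.
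\end{proof}

\section{Scaling limit of the paths of one diamond}

In this section all probabilities refer to $\BP^0$, and only the lower paths are considered.

\begin{proposition}\label{prop:one}
Assume (\ref{H}). Then $(L_k)_{k\ge1}$ converges in law to $(\cL_k)_{k\ge1}$, uniformly on compact sets. Moreover, for every $M$,
\begin{equation}\label{far}
\lim_{T\to\infty}\limsup_{N\to\infty}\BP^0\Bigl(\sup_{|\tau|\ge T}L_1(\tau)\ge-M\Bigr)=0 .
\end{equation}
\end{proposition}

For the top path at the top of the arctic circle, with $a=1$, the convergence is due to Johansson \cite{J05}; see also \cite{FV2}. The proof below uses only Lemmas \ref{lem:walk} and \ref{lem:fdd} and monotonicity, so it covers the degenerate regimes as well.

\subsection{Comparison with bridges}

Fix $k\ge1$, and let $s<t$ be the times of two columns $0\le i_0<i_1\le n_B-k$. By (\ref{range}), these columns cover any bounded time interval when $N$ is large. Let $\cF_{s,t}$ be generated by all the lower paths, except for the parts of the $k$ highest ones between their dots at times $s$ and $t$. The next lemma is a form of the monotonicity of domino tilings in their boundary data; compare \cite{CEP}.

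\begin{lemma}\label{lem:mono}
For $1\le r\le k$, let $u_r,u_r'$ be $\cF_{s,t}$-measurable vertices in the columns $i_0,i_1$. Suppose they decrease strictly in $r$ and lie weakly below the dots of the $r$th path. Suppose also that independent bridges from $u_r$ to $u_r'$ are disjoint with positive probability. Then, given $\cF_{s,t}$, the curves $L_1,\dots,L_k$ on $[s,t]$ stochastically dominate these bridges conditioned to be disjoint.
\end{lemma}

\begin{proof}
Encode the $r$th path by the values $y_{r,i}$ and $x_{r,i}$ of $j$ at which it enters and leaves column $i$. Disjoint ordered families are the integer solutions of
\[
x_{r,i-1}-1\le y_{r,i}\le x_{r,i-1},\qquad x_{r,i}\le y_{r,i},\qquad y_{r+1,i}<x_{r,i}\qquad(i_0<i\le i_1).
\]
These constraints are preserved by the coordinatewise maximum $\vee$ and minimum $\wedge$. The weight $w$ of a family is the exponential of an affine function of the coordinates, so $w(\gamma)w(\gamma')=w(\gamma\vee\gamma')w(\gamma\wedge\gamma')$. For such a weight, the Ahlswede--Daykin inequality \cite{AD} states that
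\[
w(\Omega_1)\,w(\Omega_2)\le w(\Omega_1\vee\Omega_2)\,w(\Omega_1\wedge\Omega_2)
\]
for all finite sets $\Omega_1,\Omega_2$.

Let $\Omega$ be the set of families with the true endpoints which lie above the $(k+1)$st path. Let $\Omega'$ be the set of families with endpoints $u_r,u_r'$ and no path beneath them. The two laws in the lemma are $w$ normalized on $\Omega$ and on $\Omega'$. We have $\Omega\vee\Omega'\subset\Omega$ and $\Omega\wedge\Omega'\subset\Omega'$. For an increasing event $\mathcal U$ we obtain $w(\Omega)\,w(\Omega'\cap\mathcal U)\le w(\Omega\cap\mathcal U)\,w(\Omega')$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:chord}
Fix $k$ and $\eps,h,M>0$. Put $\eps_1=\eps/(3k+1)$ and $\chi(h)=3k\,e^{-\eps_1^2/3h}$. For large $N$ the following holds for all lattice times $s<t$ in $[-M,M]$ with $h/2\le t-s\le3h$, and all $\cF_{s,t}$-measurable $x,y$. Let $\ell$ be the affine function with $\ell(s)=x$ and $\ell(t)=y$. On the event $\{|x|,|y|\le M,\ L_k(s)\ge x,\ L_k(t)\ge y\}$,
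\[
\BP^0\bigl(L_k<\ell-\eps\text{ somewhere on }[s,t]\bigm|\cF_{s,t}\bigr)\le\chi(h).
\]
\end{lemma}

\begin{proof}
We may assume $\chi(h)<1$. Let $u_r$ and $u_r'$ be the highest vertices below the line $\ell-3r\eps_1$ at the times $s$ and $t$. Take independent bridges between them. Let $\mathcal C$ be the event that, for each $r\le k$, the $r$th bridge stays within $\eps_1$ of $\ell-3r\eps_1$.

A Brownian bridge of duration at most $3h$ deviates from its chord by $\eps_1$ with probability at most $2e^{-\eps_1^2/3h}$. By Lemma \ref{lem:walk}(i) and compactness of the range of $(s,t,x,y)$, the event $\mathcal C$ has probability at least $1-\chi(h)$ for all large $N$.

No vertex of a path is more than $1/N$ higher than its dot in the preceding column, and the slope of $\ell$ is bounded. So for large $N$, the bridges are disjoint on $\mathcal C$. Conditioning on disjointness can then only increase the probability of $\mathcal C$. On $\mathcal C$ the $k$th bridge lies above $\ell-\eps$, and Lemma \ref{lem:mono} concludes the proof.
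\end{proof}

\subsection{Proof of Proposition \ref{prop:one}}

{\it Step 1: Tightness.} Fix $k$ and $T,\eps>0$. Let $h$ be small and $M$ large. For integers $r$ with $|r|h\le T+1$, let $t_r$ be the lattice time nearest to $rh$. Let $\mathcal E$ be the event that
\[
|L_k(t_r)|<M-7\eps\quad\text{and}\quad|L_k(t_{r+1})-L_k(t_r)|<\eps
\]
at all these times. By Lemma \ref{lem:fdd} and the continuity of $\cL_k$, the quantity $\liminf_N\BP^0(\mathcal E)$ is as close to $1$ as we wish once $M$ is large and $h$ is small.

Apply Lemma \ref{lem:chord} on $[t_r,t_{r+1}]$, with $x$ and $y$ the true values of $L_k$ at the endpoints. This gives
\[
\BP^0\Bigl(\mathcal E,\ \min_{[t_r,t_{r+1}]}L_k<L_k(t_r)-2\eps\Bigr)\le\chi(h).
\]

For upward excursions put $y=L_k(t_{r+2})$ and $x=y+7\eps$. Let $s_*$ be the first lattice time in $[t_r,t_{r+1}]$ at which $L_k\ge x$, if there is one. The event $\{s_*=s\}$ belongs to $\cF_{s,t_{r+2}}$. The chord $\ell$ from $(s,x)$ to $(t_{r+2},y)$ satisfies $\ell(t_{r+1})\ge y+7\eps/3$. On $\mathcal E$, however, $L_k(t_{r+1})<y+\eps<\ell(t_{r+1})-\eps$. Lemma \ref{lem:chord} thus gives
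\[
\BP^0(\mathcal E,\ s_*=s)\le\chi(h)\,\BP^0(s_*=s).
\]
Summing over $s$, and using $y<L_k(t_r)+2\eps$ on $\mathcal E$, we get
\[
\BP^0\Bigl(\mathcal E,\ \max_{[t_r,t_{r+1}]}L_k>L_k(t_r)+9\eps\Bigr)\le\chi(h).
\]

So with probability at least $\BP^0(\mathcal E)-C_T\,\chi(h)/h$, the oscillation of $L_k$ is at most $11\eps$ on each interval $[t_r,t_{r+1}]$ that meets $[-T,T]$. Since $\chi(h)/h\to0$ as $h\to0$, the sequence $L_k$ is tight in $C[-T,T]$. Lemma \ref{lem:fdd} identifies the joint limit.

\medskip\noindent{\it Step 2: Distant times.} Let $s_0$ and $s_1$ be the lattice times nearest to $0$ and $T$. Let $t_*$ be the last time $\ge2T$ at which the top path has a dot of height at least $-M$, if there is one. The event $\{L_1(s_0)\ge-M,\ t_*=t\}$ belongs to $\cF_{s_0,t}$, taken with $k=1$. On this event, by Lemma \ref{lem:mono}, $L_1$ dominates the bridge between the highest vertices below $-M$ at the times $s_0$ and $t$.

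Along any sequence of values $t$ converging in $[2T,\infty]$, Lemma \ref{lem:walk} shows that this bridge is above $-M$ at time $s_1$ with probability tending to $\frac12$. For large $N$ this probability is therefore at least $\frac13$, for all $t\ge2T$. Summing over $t$,
\[
\BP^0(t_*\text{ exists})\le\BP^0(L_1(s_0)<-M)+3\,\BP^0(L_1(s_1)\ge-M).
\]
By stationarity, $\cL_1(T)$ has the law of $\cL_1(0)-T^2/\mu$. Hence
\[
\lim_{T\to\infty}\limsup_{N\to\infty}\BP^0(t_*\text{ exists})\le\BP(\cL_1(0)\le-M).
\]
The left side is non-decreasing in $M$, and the right side tends to $0$ as $M\to\infty$. So the left side vanishes for every $M$. Negative times are handled in the same way, using the first time $\le-2T$. This proves (\ref{far}).\qed

\section{The tacnode line ensemble and conditioned Airy ensembles}\label{sec:tac}

\noindent{\it Proof of Theorem \ref{th:paths}.}

\medskip\noindent{\it Step 1: Two independent diamonds.} The half turn $u\mapsto(I,J)-u$, followed by reversal of the arrows, preserves steps and weights. It maps the upper paths to the paths of a lower diamond of order $n_A$. Let $L'_k$ be the rescaled paths of that diamond. Proposition \ref{prop:one} applies to them, with $\nu$ in place of $\mu$.

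Their dots are the images of the vertices at which the upper paths enter a column. Each such vertex follows a dot by one step, which changes the time by $v/2N^2$ and the height by at most $1/N$. By (\ref{turn}),
\[
L_{1-k}(\tau)=\sigma-L_k'(-\tau+o(1))+o(1),
\]
uniformly in $\tau$ and in the tiling. Hence, under $\BP^0$, the family $L=(L_k)_{k\in\Z}$ converges in law to the family $\cL$ of (\ref{cL}). Moreover (\ref{far}) holds for $-L_0$ as well as for $L_1$.

\medskip\noindent{\it Step 2: The conditioning event.} The highest lower path and the lowest upper path both visit the columns $I-n_A\le i\le n_B$. In each of these columns, subtract the height of the dot of the upper path from the height at which the lower path enters. Let $S_N$ be the largest of these differences. Then
\[
\cN=\{S_N<0\}.
\]
Indeed, if $S_N<0$, the two groups are separated in every column. Conversely, on $\cN$ the upper paths stay above the highest lower path, by planarity.

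The difference at time $\tau$ is $L_1(\tau-v/2N^2)-L_0(\tau)+O(1/N)$. Let $S_N^T$ be its maximum over $|\tau|\le T$. By Step 1,
\[
(L,S_N^T)\to\Bigl(\cL,\ \max_{[-T,T]}(\cL_1-\cL_0)\Bigr)\quad\text{in law}.
\]
For $T\ge1$ we have $S_N^T\ge S_N^1$, and $S_N^1$ is tight. So (\ref{far}) gives $\lim_T\limsup_N\BP^0(S_N\ne S_N^T)=0$. It follows that
\begin{equation}\label{joint}
(L,S_N)\to(\cL,\,S-\sigma)\quad\text{in law under }\BP^0,
\end{equation}
where
\[
S=\sup_{\tau\in\R}\bigl(\mu^{1/3}\cA_1(\mu^{-2/3}\tau)+\nu^{1/3}\cA_1'(\nu^{-2/3}\tau)\bigr).
\]

\medskip\noindent{\it Step 3: The law of $S$.} By (\ref{cond}) and Theorem \ref{th:kernel}, $\BP^0(\cN)\to\FG(\sigma)$. With (\ref{joint}) this gives
\begin{equation}\label{sandwich}
\BP(S<\sigma)\le\FG(\sigma)\le\BP(S\le\sigma).
\end{equation}
Every pair $(\mu,\sigma)$ occurs. To see this, fix $\alpha=\beta<\frac12$ so close to $\frac12$ that $1/(2p)>\max(\mu,\nu)$, and define $a$ by (\ref{abd}). Take $n_B=\lfloor\mu n\rfloor$ and $I=J=\lfloor(n+\sigma N)/(2p)\rfloor$. Then (\ref{adm}) holds for large $n$, and so does (\ref{H}).

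Thus (\ref{sandwich}) holds for all $\sigma$. Since $\FG$ is continuous, it is the distribution function of $S$. This recovers the identity of Baik and Liu \cite{BL}. In particular $\BP(S=\sigma)=0$, and the event $\{\cL_0>\cL_1\text{ on }\R\}$ agrees almost surely with $\{S<\sigma\}$.

\medskip\noindent{\it Step 4: Proof of (i) and (ii).} For a bounded continuous functional $F$, equations (\ref{cond}) and (\ref{joint}) and Step 3 give
\[
\BE F(L)=\frac{\BE^0\bigl(F(L)\Id_{S_N<0}\bigr)}{\BP^0(S_N<0)}\to\frac{\BE\bigl(F(\cL)\Id_{S<\sigma}\bigr)}{\FG(\sigma)}=\BE F(\cT).
\]
This is (i). The formula for the least distance follows from $\inf(\cL_0-\cL_1)=\sigma-S$.

The paths are ordered, and $\cT_k(\tau)\to\mp\infty$ as $k\to\pm\infty$. So (i) implies that the dots in finitely many columns converge vaguely, in law, to the points of $\cT$. By Theorem \ref{th:kernel}, these points are determinantal with kernel $\BK^{\rm tac}_{\mu,\sigma}$.

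For the Gibbs property, fix finitely many consecutive curves and an interval $(s,t)$, and condition $\cL$ on everything else. By independence and the Gibbs property of $\cA$ and $\cA'$, these curves are independent Brownian bridges conditioned on the inequalities $\cL_k>\cL_{k+1}$ with $k\ne0$. The event defining $\cT$ is the intersection of two events. One is determined by the curves outside $(s,t)$. The other is the missing inequality $\cL_0>\cL_1$ on $(s,t)$. Conditioning on both gives the Gibbs property of $\cT$.

\medskip\noindent{\it Step 5: Proof of (iii).} Suppose that $L_1$ converges in law and that $N$ is bounded along a subsequence. If the time step $v/2N^2$ is bounded below along a further subsequence, the limit is piecewise linear.

Otherwise the time step tends to $0$. Then $v\to0$ and $q\ge1-v\to1$. Two distinct increments of $L_1$ between consecutive dots differ by at least $q/N$, which is bounded below. Tightness then forces all such increments in a bounded interval to be equal, with probability tending to one. The limit is again piecewise linear. But $\cT_1$ is not piecewise linear, by the Gibbs property. This ends the proof of Theorem \ref{th:paths}.\qed

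\medskip
\noindent{\it Proof of Corollary \ref{cor}.} Since $\BP^0(\cN)\to\FG(\sigma)>0$, an event whose $\BP^0$-probability tends to one also has $\BP$-probability tending to one, by (\ref{cond}). So each group of paths obeys the arctic ellipse theorem of its own diamond.

The brick walls in the top corner of $B$ and the bottom corner of $A$ consist of empty dominoes, and those in the other six corners consist of non-empty ones. By Proposition \ref{prop:paths}, the non-empty dominoes of the tiling of $A\cup B$ are exactly those of the two groups. Every other square is covered by an empty domino.\qed

\end{document}
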